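# Non-product minimal attractors and physical measures in finite codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minkov and Shilin constructed a flow of infinite codimension whose Cartesian square has a non-product minimal attractor and a non-product global physical measure. They asked whether this can happen in finite codimension. We show that it happens in codimension 2 for minimal and statistical attractors, and in codimension 3 for global physical measures. The examples have only hyperbolic equilibria. They exist on every closed connected manifold of dimension at least two except the sphere, the projective plane and the Klein bottle. On these three surfaces, flows with only hyperbolic equilibria give no example for minimal attractors or global physical measures.

## 1. Introduction

Let $\varphi$ be a smooth flow on a closed manifold $M$ with normalized Riemannian volume $\mu$. For an open set $U$, consider the time fraction $\frac1T\int_0^T 1_U(\varphi^t x)\,dt$ as $T\to\infty$. The set $U$ is *statistically inessential* if this fraction tends to $0$ almost everywhere, and *minimally inessential* if its $\mu$-integral tends to $0$. Removing all inessential open sets from $M$ leaves the *statistical attractor* $A_{stat}(\varphi)$ and the *minimal attractor* $A_{min}(\varphi)\subset A_{stat}(\varphi)$, respectively.

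A *global physical measure* is a measure to which the time averages of almost every orbit converge. If it exists, its support is $A_{min}(\varphi)$. We write $\varphi^{\times N}$ for the $N$-th Cartesian power of $\varphi$.

### Previous results

Ashwin and Field [AF] and Agarwal, Rodrigues and Field [ARF] showed that the Milnor attractor of a product can be smaller than the product of the Milnor attractors. For the notions above, the best results I know are those of Minkov and Shilin [MS].

* There is a flow of codimension 3 on $S^2$ with $A_{stat}(\varphi\times\varphi)\ne A_{stat}(\varphi)^2$, based on an example of Kleptsyn [K]. Codimension 2 is impossible on $S^2$.
* Every closed manifold of dimension at least two carries a flow of *infinite* codimension with $A_{min}(\varphi\times\varphi)\ne A_{min}(\varphi)^2$, whose square has a non-product global physical measure.

They leave open whether examples of finite codimension exist for minimal attractors and physical measures. We answer both questions affirmatively.

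### New results

In [MS], a flow has codimension at most $d$ if it can appear in generic $d$-parameter families. Accordingly, we say that a property **occurs in codimension $d$** on $M$ if there is a nonempty open set of $C^\infty$ families of vector fields, parametrized by a closed $d$-dimensional box, such that *every* family in this set contains a field with the property.

**Theorem A.** *Let $M$ be a closed connected manifold of dimension at least two, other than $S^2$, $\mathbb{RP}^2$ and the Klein bottle.*

**(a)** *The following property occurs in codimension 2 on $M$. All equilibria are hyperbolic, and there are saddles $A\neq B$ such that, for every $N\ge1$,*
$$A_{min}(\varphi^{\times N})=A_{stat}(\varphi^{\times N})=\{(A,\dots,A),\ (B,\dots,B)\}.$$
*Moreover, both $\delta_A$ and $\delta_B$ are limit points of $\varphi^t_*\mu$ as $t\to+\infty$.*

**(b)** *The following property occurs in codimension 3 on $M$. All conclusions of (a) hold, and there is $p\in(0,1)$ such that every $\varphi^{\times N}$ has the global physical measure*
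$$p\,\delta_{(A,\dots,A)}+(1-p)\,\delta_{(B,\dots,B)}.$$

Thus the least known codimension drops from $\infty$ to 2 for minimal attractors, from $\infty$ to 3 for global physical measures, and from 3 to 2 for statistical attractors. Part (a) also realizes the "oscillating measures" of [MS] in codimension 2.

The list of excluded manifolds is sharp.

**Theorem B.** *Let $\varphi$ be a $C^\infty$ flow on $S^2$, $\mathbb{RP}^2$ or the Klein bottle, all of whose equilibria are hyperbolic. Then*
$$A_{min}(\varphi\times\psi)=A_{min}(\varphi)\times A_{min}(\psi)$$
*for every smooth flow $\psi$ on any closed manifold. If $\varphi\times\varphi$ has a global physical measure, it is the square of the global physical measure of $\varphi$.*

Theorem B allows arbitrarily degenerate cycles and polycycles. We do not decide whether the codimensions in Theorem A can be lowered. Nor do we decide whether non-hyperbolic equilibria allow examples of finite codimension on the three excluded surfaces.

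Our examples are variants of Cherry's flows [C]. Physical measures of Cherry flows with one saddle were studied by Saghin and Vargas [SV], Palmisano [P] and Yang [Y]. We use two saddles joined by a separatrix. One parameter produces this connection and a second adjusts the rotation number. In (b), a third produces a resonance between the saddles. The main step is to show that almost all orbits alternate between $A$ and $B$ according to one common timetable.

**Notation.** The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Unless stated otherwise, constants may depend on the flow, the chosen orbit and the chosen neighborhoods.

## 2. Linked Cherry flows

We write the eigenvalues of a planar saddle as $\lambda>0>-\nu\lambda$. We need the following classical estimate.

**Lemma 1.** *Near a hyperbolic saddle of a $C^3$ field, take coordinates on a small box $[0,1]^2$ in which $\dot x=xa(x,y)$ and $\dot y=-yb(x,y)$, with $a,b>0$. The orbit of $(x_0,1)$ reaches a point $(1,y_1)$ at a time $t$, where*
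$$t=\lambda^{-1}\log(1/x_0)+O(1),\qquad y_1\asymp x_0^{\nu},\qquad dy_1/dx_0\asymp x_0^{\nu-1}.$$
*The constants are uniform in a $C^3$-neighborhood of the field.*

*Proof.* Along the orbit, $x$ grows and $y$ decays at uniform exponential rates, so $\int(x+y)\,dt=O(1)$. The functions $a$, $b$ and the divergence differ from $\lambda$, $\nu\lambda$ and $(1-\nu)\lambda$ by $O(x+y)$. Hence $\log(1/x_0)=\lambda t+O(1)$ and $\log(1/y_1)=\nu\lambda t+O(1)$. Liouville's formula gives $dy_1/dx_0\asymp e^{(1-\nu)\lambda t}$. ∎

**Definition.** The flow of a $C^3$ field on $\mathbb T^2$ is a *linked Cherry flow* if it has hyperbolic saddles $A\ne B$ and a closed transversal $\Sigma=\mathbb R/\mathbb Z$ with the following properties.

1. Almost every forward orbit meets $\Sigma$.
2. The return map $f$ is defined on $\Sigma\setminus\{0\}$, and $0<f'\le 1/3$.
3. The orbit of $0$ converges to $A$ without returning to $\Sigma$. The unstable separatrix of $A$ followed by orbits of small $x>0$ reaches $\Sigma$. The one followed by orbits of small $x<0$ converges to $B$ without meeting $\Sigma$. The unstable separatrices of $B$ reach $\Sigma$.

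Put
$$\nu_+=\nu_A,\qquad \nu_-=\nu_A\nu_B,\qquad w_A=1/\lambda_A,\qquad w_B=\nu_A/\lambda_B .$$
For any fixed $D<1$, Lemma 1 gives
$$f'(x)\asymp |x|^{\nu_\pm-1}\qquad(0<\pm x\le D).\tag{1}$$

Lemma 1 also describes the passage from such an $x$ to $f(x)$. Fix small neighborhoods $U_A,U_B$ of the saddles. The orbit first stays in $U_A$ for an interval of length $w_A\log(1/|x|)+O(1)$. If $x<0$, it then stays in $U_B$ for an interval of length $w_B\log(1/|x|)+O(1)$. The rest of the passage takes time $O(1)$.

The image of $f$ is an open arc. Let $I_1$ be the complementary closed arc. Extend $f^{-1}$ to a continuous monotone degree-one circle map $g$ by setting $g(I_1)=0$. The *rotation number* $\alpha$ of the flow is defined as minus the rotation number of $g$.

Let $\mathcal R$ be the set of continued fractions $[0;a_1,a_2,\dots]$ such that
$$i+2\le a_{2i+1}\le 2(i+2),\qquad a_{2i+2}=1\qquad(i\ge0).$$

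**Theorem C.** *Let $\varphi$ be a linked Cherry flow satisfying one of the following conditions:*

* **(I)** *$\nu_+>1$, $\nu_->1$, and $\alpha$ is irrational;*
* **(II)** *$\nu_+>1$, $\nu_-=1$, and $\alpha\in\mathcal R$.*

*Then there is a function $P:[0,\infty)\to\{A,B\}$ such that*
$$\frac1T\int_0^T \operatorname{dist}\big(\varphi^t y,P(t)\big)\,dt\longrightarrow0\quad\text{for almost every }y.\tag{2}$$
*Both sets $\{P=A\}$ and $\{P=B\}$ have positive upper density. In case (II) they have densities $p=w_A/(w_A+w_B)$ and $1-p$.*

We prove Theorem C in Sections 3–5.

## 3. Gaps and the timetable

This section applies to both cases.

### Gaps

By Poincaré's theory, there is a continuous monotone degree-one map $\chi$ with $\chi(0)=0$ and $\chi\circ g=\chi-\alpha$. Thus $\chi(I_1)=\alpha$ and $\chi\circ f=\chi+\alpha$. Inductively, the *gaps* $I_{j+1}=f(I_j)$ are closed arcs with $\chi(I_j)=j\alpha$. They are disjoint, avoid $0$, and are ordered like the points $j\alpha$.

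The sets $E_m=\Sigma\setminus\bigcup_{j<m}I_j$ satisfy $E_{m+1}=f(E_m\setminus\{0\})$. Hence $|E_m|\to0$, and the gaps have full measure in $\Sigma$. Consequently, almost every point of the torus has the form $\varphi^s x$ with $x\in\operatorname{int}I_1$ and $s\in\mathbb R$.

Let $\xi_j\in(-\frac12,\frac12)$ represent $j\alpha$. Call $j$ *positive* or *negative* according to the sign of $\xi_j$, and represent $I_j$ in $(0,1)$ or $(-1,0)$ accordingly. Define
$$L_j=-\log|I_j|,\qquad D_j=\max_{x\in I_j}|x|,\qquad z_j=-\log D_j,\qquad S_n=\sum_{j\le n}z_j .$$
Gaps of both signs exist, so $\sup D_j<1$ and $z_j\ge c$.

Let $m(j)\le j$ be the least $m\ge1$ such that $\xi_m$ lies in the closed segment between $0$ and $\xi_j$. Call $j$ a *record* if $m(j)=j$. Every $m(j)$ is a record, and there are infinitely many records of each sign.

The segment from $0$ to the far end of $I_j$ contains $I_{m(j)}$. Up to a null set, it is a union of gaps with indices at least $m(j)$. Since $|I_{i+1}|\le|I_i|/3$, we get $|I_{m(j)}|\le D_j\le\frac32|I_{m(j)}|$, and so
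$$L_{m(j)}-1\le z_j\le L_{m(j)}\le L_j.\tag{3}$$

By (1), every interval $J\subset I_j$ satisfies
$$|f(J)|\asymp|J|\,\big(\max_J|x|\big)^{\nu_\pm-1},\tag{4}$$
where $\pm$ is the sign of $j$. Therefore
$$\log3\le L_{j+1}-L_j=(\nu_\pm-1)z_j+O(1).\tag{5}$$
In particular, $L_{n+1}\asymp L_n$, $L_{n+1}\le CS_n$ and $S_{n+1}\le CS_n$.

### Position inside a gap

Fix $x\in\operatorname{int}I_1$ and put
$$x_j=f^{j-1}(x)\in I_j,\qquad e_j=\log(D_j/|x_j|)\ge0,\qquad \eta_n=n+\sum_{j\le n}e_j .$$
If $j$ is not a record, the longer gap $I_{m(j)}$ separates $I_j$ from $0$. Hence
$$e_j\le\log2\quad\text{unless $j$ is a record.}\tag{6}$$

The point $x_j$ cuts $I_j$ into a left and a right piece. Write their lengths as $|I_j|\exp(-u_j)$ and $|I_j|\exp(-v_j)$. For positive $j$,
$$u_{j+1}=u_j+(\nu_+-1)e_j+O(1),\qquad v_{j+1}=v_j+O(1),\qquad e_j\le u_j.\tag{7}$$
The first two relations follow from (4). The third follows from $x_j/D_j\ge(x_j-d)/(D_j-d)$, where $I_j=[d,D_j]$. Symmetrically, for negative $j$,
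$$v_{j+1}=v_j+(\nu_--1)e_j+O(1),\qquad u_{j+1}=u_j+O(1),\qquad e_j\le v_j.\tag{8}$$

### The timetable

Define $P$ by concatenating blocks $j=1,2,\dots$. In block $j$, the function $P$ equals $A$ for time $w_Az_j$. If $j$ is negative, it then equals $B$ for time $w_Bz_j$. The first $n$ blocks have total length $T_n\asymp S_n$. The function $P$ does not depend on $x$.

**Lemma 2.** *Statement (2) holds if, for every $x\in\operatorname{int}I_1$,*
$$\sum_{j\le n}\min(z_j,\eta_n)=o(S_n).\tag{9}$$

*Proof.* Let $y=\varphi^sx$ and fix $U_A,U_B$. We have $\log(1/|x_j|)=z_j+e_j$. So, during the first $n$ passages, each stay of the orbit of $y$ in $U_A$ or $U_B$ begins and ends within $C\eta_n$ of the times prescribed by $P$.

It follows that, in a block $j\le n$, the set of $t$ with $\varphi^ty\notin U_{P(t)}$ has measure at most $C\min(z_j,\eta_n)$. By (9), the measure of all such $t\le T_n$ is $o(T_n)$. Since $T_{n+1}\le CT_n$, these times have density zero. The neighborhoods were arbitrarily small, so (2) follows. ∎

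## 4. Proof of Theorem C in case (I)

Here (5) gives $L_{j+1}-L_j\asymp z_j$, so $L_n\asymp S_n$. We first show that short passages take up little time.

**Lemma 3.** *There is $\gamma\in(0,1)$ such that, for all $n\ge 1$ and $h\ge1$,*
$$\sum_{j\le n}\min(z_j,h)\le 2S_n^{1-\gamma}h^\gamma .$$

*Proof.* Choose the least $m$ such that $L_m\ge h+1$ and both signs occur among $\xi_1,\dots,\xi_{m-1}$. Then $S_m\le Ch$.

These points cut the circle into open arcs. Call the arc containing $0$ *central*. If $j\ge m$ and $\xi_j$ lies in the central arc, then $m(j)\ge m$, so $z_j\ge h$ by (3). The rotation by $\alpha$ maps each non-central arc into a single arc, because a non-central arc contains none of $0,\xi_1,\dots,\xi_{m-1}$.

Consider a run of consecutive indices $j\ge m$ with $z_j<h$. The corresponding points $\xi_j$ lie in non-central arcs. No arc is visited twice, since an irrational rotation cannot map a proper arc into itself. For each such $j$, an endpoint $\xi_i$ of its arc lies between $0$ and $\xi_j$, and then $z_j\le z_i$. Each $i<m$ is used at most twice. Thus the sum of the $z_j$ over the run is at most $2S_m\le Ch$.

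Let $R(h)=\#\{j\le n:z_j\ge h\}$. There are at most $1+R(h)$ maximal runs in $[m,n]$, and the indices $j<m$ contribute at most $Ch$. Therefore
$$V(h):=h+\sum_{j\le n}\min(z_j,h)\le C_1h\,(1+R(h)),$$
with $C_1>1$ independent of $n$ and $h$.

The function $V$ is continuous and piecewise linear, with $V'=1+R$ outside a finite set. So $V(h)h^{-\gamma}$ is nondecreasing on $[1,\infty)$ for $\gamma=1/C_1$. Since $V(S_n)=2S_n$, the lemma follows for $h\le S_n$. For $h>S_n$ it is trivial. ∎

Taking $h=1$ gives $n\le CS_n^{1-\gamma}$. Hence
$$n=o(S_n),\qquad \sum_j 1/L_j<\infty.\tag{10}$$

**Lemma 4.** *We have $\eta_n=o(S_n)$.*

*Proof.* Put $r_j=u_j/L_j$. If $j$ is not a positive record, then $u_{j+1}\le u_j+C$ by (6)–(8). At a positive record, (3), (5) and (7) give $u_{j+1}\le\nu_+u_j+C$ and $L_{j+1}=\nu_+L_j+O(1)$. In either case,
$$r_{j+1}\le(1+C/L_j)\,r_j+C/L_j .$$
By (10), the sequence $r_j$ is bounded and its positive increments are summable. So it converges.

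At a negative record, $u_{j+1}=u_j+O(1)$ and $L_{j+1}=\nu_-L_j+O(1)$. Thus $r_{j+1}=r_j/\nu_-+o(1)$ along the negative records. There are infinitely many of them and $\nu_->1$, so the limit is $0$. Symmetrically, $v_j/L_j\to0$.

It follows that $e_j=o(L_j)=o(z_j)$ along the records. Together with (6) and (10), this proves the lemma. ∎

Lemmas 3 and 4 give (9), and hence (2). At negative records $n$ we have $z_n\asymp L_n\asymp T_n$. So both values of $P$ are taken with positive upper density. This proves case (I).

## 5. Proof of Theorem C in case (II)

### Counting

Let $q_s$ be the denominators of the convergents of $\alpha$, with $q_0=1$. Put $\beta_s=|\xi_{q_s}|$ and $Q_i=q_{2i}$. Since $\alpha\in\mathcal R$, we have $Q_{i+1}/Q_i\asymp i+1$, and $Q_i=q_{2i-1}+q_{2i-2}$ for $i\ge1$.

We use the following standard facts about continued fractions.

* We have $1/(2q_{s+1})<\beta_s<1/q_{s+1}$ and $\beta_{s-1}=a_{s+1}\beta_s+\beta_{s+1}$.
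* Any $q_s+q_{s+1}$ consecutive points of a rotation orbit cut the circle into arcs of lengths $\beta_s$ and $\beta_{s+1}$.
* Because $a_{2i}=1$, the positive records are exactly $Q_0,Q_1,\dots$. For $i\ge1$, the negative records between $Q_i$ and $Q_{i+1}$ are $q_{2i-1}+sQ_i$ with $1\le s\le a_{2i+1}$. They are located at $-(\beta_{2i-1}-s\beta_{2i})$.

In particular, any $Q_i$ consecutive points cut the circle into arcs with lengths between $1/(2Q_i)$ and $2/Q_i$.

**Lemma 5.** *For $i\ge1$ and $n\ge Q_i$,*
$$c\,n/Q_i\le\#\{j\le n:m(j)=Q_i\}\le\#\{j\le n:m(j)\ge Q_i\}\le C\,n/Q_i.\tag{11}$$
*If $i$ is also large, then*
$$\#\{j\le n:m(j)\ge Q_i/8\}\ge c\,i\,n/Q_i.\tag{12}$$

*Proof.* If $m(j)\ge Q_i$, then $\xi_j\in(-\beta_{2i-1},\beta_{2i-2})$. This arc has length at most $4/Q_i$, so it contains boundedly many of any $Q_i$ consecutive points. This gives the upper bound in (11).

We have $m(j)=Q_i$ exactly when $\xi_j\in[\beta_{2i},\beta_{2i-2})$. This half-open arc has length $\beta_{2i-1}$. It is therefore met by any $q_{2i-1}+q_{2i}\le2Q_i$ consecutive points. It also contains $\xi_{Q_i}$. This gives the lower bound in (11).

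For (12), consider $J=(-\beta_{2i-3}/2,\,0)$, whose length exceeds $1/(4Q_{i-1})$. Of any $Q_i$ consecutive points, at least $Q_i/(8Q_{i-1})-1\ge ci$ lie in $J$. A record located in $J$ either exceeds $Q_i$, or equals $q_{2i-3}+sQ_{i-1}$ with $s\beta_{2i-2}>|J|$. In the latter case $sQ_{i-1}>Q_i/8$. Hence $m(j)\ge Q_i/8$ whenever $\xi_j\in J$. ∎

### Growth of $L_n$ and $S_n$

Define $k=k(n)$ by $Q_k\le n<Q_{k+1}$, and put $H_k=\sum_{i=0}^kL_{Q_i}/Q_i$.

By (5), the increment $L_{j+1}-L_j$ is comparable to $1$ for negative $j$ and to $z_j$ for positive $j$. For positive $j\le n$, the index $m(j)$ is one of $Q_0,\dots,Q_k$. So (3) and (11) give
$$L_n\asymp L_{n+1}\asymp n+\sum_{j\le n,\ \xi_j>0}z_j\asymp nH_k.\tag{13}$$
Taking $n=Q_{k+1}-1$ yields $H_{k+1}-H_k\asymp H_k$. Thus there is $\kappa>1$ such that
$$\kappa H_k\le H_{k+1}\le CH_k.\tag{14}$$

For large $k$ we have $Q_k/8\ge Q_{k-1}$. By (3), (13) and (14), each $j$ with $m(j)\ge Q_k/8$ then has $z_j\ge cQ_kH_k$. Now (12) gives
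$$S_n\ge c\,k\,nH_k,\qquad\text{and hence}\qquad L_n=o(S_n).\tag{15}$$

By (13) and (15), the positive blocks occupy time $o(T_n)$ in $[0,T_n]$. Block $n$ has length $O(z_n)=O(L_n)=o(T_n)$. Every negative block is divided between $A$ and $B$ in the ratio $w_A:w_B$. Therefore $\{P=A\}$ has density $p$ and $\{P=B\}$ has density $1-p$.

### Verification of (9)

Since $\nu_-=1$, relations (7) and (8) give $v_j\le Cn$ for $j\le n$. We also have $u_{j+1}\le u_j+C$, except when $j=Q_i$, where $u_{j+1}\le\nu_+u_j+C$. Hence, for $j\le n$,
$$u_j\le C\Big(n+\sum_{i\le k}\nu_+^{\,k-i+1}Q_i\Big)\le Cn,$$
because $Q_{i+1}/Q_i\to\infty$. There are $O(k^2)$ records up to $n$. So (6)–(8) give
$$\eta_n\le Ck^2n .$$

Fix an integer $r\ge1$ and let $n$ be large. By (3), (11) and (13), the sum of the $z_j$ over $j\le n$ with $Q_i\le m(j)<Q_{i+1}$ is at most
$$C(n/Q_i)L_{Q_{i+1}}\le C(i+1)\,nH_i .$$
We use this bound for $i<k-r$ and sum it by (14). By (11), the number of remaining indices $j\le n$ is at most $Cn/Q_{k-r}\le C_rk^{r+1}$. Each of them contributes at most $\eta_n$ to (9). Thus
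$$\sum_{j\le n}\min(z_j,\eta_n)\le C\kappa^{-r}k\,nH_k+C_r\,k^{r+3}n ,$$
where $C$ does not depend on $r$.

Divide by $S_n$ and use (15). Since $H_k$ grows exponentially, the upper limit as $n\to\infty$ is at most $C\kappa^{-r}$. Letting $r\to\infty$ proves (9). This completes the proof of Theorem C. ∎

## 6. Proof of Theorem A

We use the following standard fact twice.

**(G)** *Suppose that a field on a compact manifold is transverse to the boundary, has only hyperbolic equilibria and no sinks, and admits a function that strictly decreases along nonconstant orbits. Then, for every $C^1$-close field, almost every forward orbit leaves the manifold.*

Indeed, the chain recurrent set is upper semicontinuous, and hyperbolic equilibria are robustly isolated invariant sets. So an orbit of a close field that never leaves converges to an equilibrium. The stable manifolds of these equilibria are null sets.

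### Step 1. A family on the torus

A *Cherry cell* is a gradient-like field on $(\mathbb R/\mathbb Z)\times[0,1]$, pointing vertically upwards near the boundary, with one hyperbolic source and one hyperbolic saddle. To obtain it, take the usual flow on a pair of pants with two entrance circles and cap one entrance with a source. The saddle can be made linear, with any prescribed eigenvalues.

Exactly one point of the bottom circle converges to the saddle. The rest of the bottom is mapped onto an open arc of the top. The two distinct endpoints of this arc lie on the unstable separatrices.

Stack a cell with saddle $A$, an annulus with transition map $x\mapsto x+\varepsilon_1$, and a cell with saddle $B$. Position the cells so that the connection required in condition 3 of the definition exists when $\varepsilon_1=0$. Choose the eigenvalues as follows.

* For (a), take $\nu_A=\nu_B=2$ and write $\varepsilon=\varepsilon_1$.
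* For (b), take $\nu_A=2$ and $\nu_B=\frac12+\varepsilon_2$, and write $\varepsilon=(\varepsilon_1,\varepsilon_2)$.

Call a nearby field *admissible* if it has this connection and, in case (b), also satisfies $\nu_A\nu_B=1$. For an admissible field, the transition map through the stack is defined everywhere except at one point. Since $\nu_\pm\ge1$, Lemma 1 bounds its derivative by a constant $C_0$, uniformly over admissible fields in a $C^3$-neighborhood.

Choose an orientation-preserving circle diffeomorphism $F$ with $F'\le1/(4C_0)$ near the closure of the image arc of the second cell. This is possible because that closure is not the whole circle. Close the stack into a torus by an annulus with transition map $x\mapsto F(x)+s$, where $s\in[-1,1]$. This gives a smooth family $X_{s,\varepsilon}$, with $\varepsilon$ in a small box. It has two parameters in case (a) and three in case (b).

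Every admissible field sufficiently $C^3$-close to some $X_{s,0}$ generates a linked Cherry flow. Here $\Sigma$ is the bottom circle, with its origin moved to the non-returning point. Condition 1 follows from (G), and condition 2 follows from the choice of $F$.

The lifted map $g$, and hence the lifted rotation number, depends continuously on the admissible field. For $X_{s,0}$ we have $g_s(x)=g_0(x-s)$. So $\alpha$ increases by $2$ as $s$ runs over $[-1,1]$.

### Step 2. Transfer to $M$

If $M$ is a surface, our hypothesis and the classification of surfaces show that $M$ contains a torus with one hole. Let $W$ be the torus of Step 1 with a small disc around one source removed, so that the fields point into $W$ along $\partial W$. Embed $W$ in $M$.

If $\dim M\ge3$, let $W$ be the product of $\mathbb T^2$ and a closed ball of dimension $\dim M-2$. It embeds in a chart of $M$. Give it the fields $(X_{s,\varepsilon},-Kw)$, where $w$ is the ball coordinate and $K$ is large.

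In both cases, every component of $M\setminus\operatorname{int}W$ has nonempty boundary. So this manifold carries a Morse function that vanishes on the boundary, is positive inside, and has no critical points of index $0$ [Mi, Theorem 8.1]. Extend the fields by its negative gradient, interpolating in a collar.

For the resulting fields and all nearby ones, all equilibria are hyperbolic. By (G), almost every orbit enters the forward-invariant region $W$.

### Step 3. Reduction of nearby fields to the torus

If $M$ is a surface, a small perturbation on $W$ extends by a cutoff to a small perturbation on $\mathbb T^2$. The two fields have the same forward orbits in $W$.

If $\dim M\ge3$, choose $K$ so large that $\mathbb T^2\times\{0\}$ is 4-normally attracting and center bunched. We use two standard results on such manifolds; see [HPS, Theorem 4.1] and [EKR, §§2–3].

* Every $C^4$-close field has an invariant $C^4$ torus attracting all of $W$. The induced field on $\mathbb T^2$ depends continuously on the ambient field and is $C^3$-close to the original one.
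* The projection $\pi$ onto this torus along strong stable leaves is a $C^1$ submersion, and $\operatorname{dist}(\varphi^ty,\varphi^t\pi y)\to0$.

Preimages of null sets under a submersion are null. So, in every dimension, if the reduced flow on the torus satisfies (2), then the flow on $M$ satisfies (2) with the same $P$.

### Step 4. Nearby families

Let $\Psi_1(s,\varepsilon)$ be the signed splitting, on a fixed transversal, between the relevant unstable separatrix of $A$ and the stable manifold of $B$. The former is a curve and the latter is a hypersurface in $M$. Put $\Psi=\Psi_1$ in case (a) and $\Psi=(\Psi_1,\nu_A\nu_B-1)$ in case (b).

The reduced field is admissible exactly when $\Psi=0$. For our family, $\Psi(s,0)=0$ and $\partial_\varepsilon\Psi(s,0)$ is invertible for every $s$. A small perturbation of the family changes $\Psi$ by a $C^1$-small amount.

By the implicit function theorem, every nearby family contains an arc $\varepsilon=\varepsilon(s)$, $s\in[-1,1]$, of admissible fields. Along this arc the lifted rotation number is continuous and changes by more than $1$. So it takes every value modulo $1$.

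Hence every nearby family contains fields satisfying hypothesis (I) of Theorem C in case (a), and hypothesis (II) in case (b).

### Step 5. Attractors and measures

Take such a field. By (2), for almost every point of $M^N$, the distance from its orbit to $(P(t),\dots,P(t))$ tends to zero in time average. So $A_{stat}(\varphi^{\times N})$ contains no points other than $(A,\dots,A)$ and $(B,\dots,B)$.

The set $\{P=A\}$ occupies a fraction at least $c$ of $[0,T]$ along some sequence $T\to\infty$. This sequence does not depend on the initial point. By Fatou's lemma, no neighborhood of $(A,\dots,A)$ is minimally inessential. The same holds for $B$. This identifies both attractors.

By dominated convergence, $\int\operatorname{dist}(\varphi^ty,P(t))\,d\mu(y)$ tends to zero in time average. Both values of $P$ have positive upper density, so $\delta_A$ and $\delta_B$ are limit points of $\varphi^t_*\mu$.

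In case (b), the two values of $P$ have densities $p$ and $1-p$. Then (2) gives the stated global physical measure for every power. ∎

## 7. Proof of Theorem B

We use two known results.

**Poincaré–Bendixson theorem.** On the three surfaces in question, every $\omega$-limit set of a flow with finitely many equilibria is an equilibrium, a periodic orbit or a polycycle. See [NZ, Chapter 2], and [Ma] for the Klein bottle.

**Dulac asymptotics** [MV, Theorems A and B]. For a hyperbolic saddle of a $C^\infty$ planar field, the transition map and the transition time between smooth transversals have the forms
$$x^\nu(c+R(x))\qquad\text{and}\qquad \lambda^{-1}\log(1/x)+R_1(x).$$
Here $c>0$, and there is $\sigma>0$ with $x^iR^{(i)}(x)=O(x^\sigma)$ for $i=0,1,2$. The functions $R_1$ and $xR_1'$ are bounded.

### Orbits near a polycycle

Suppose that a polycycle $\Gamma$ is the $\omega$-limit set of an orbit. Its vertices are hyperbolic saddles. A separatrix together with a choice of side determines the next separatrix and side followed by a nearby orbit. So the orbit eventually follows a periodic sequence of saddle passages, and this sequence defines a return map on a half-transversal.

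In the coordinate $\zeta=\log(1/x)$, this return map $\Delta$ is increasing. By the Dulac asymptotics, $\Delta'$ has a positive limit at infinity and $\Delta''$ decays exponentially. Hence $\log\Delta'$ has bounded variation near infinity.

Let $\zeta_n=\Delta^n\zeta_0\uparrow\infty$ be the successive crossings of the orbit, with $\zeta_0$ large. Put $J=[\zeta_0,\zeta_1]$. The intervals $\Delta^jJ$ have disjoint interiors, so the usual Denjoy–Kopell distortion estimate gives
$$(\Delta^j)'\le C(\zeta_{j+1}-\zeta_j)\quad\text{on }J.$$
Summing, we obtain $\sum_{j\le n}(\Delta^j)'\le C\zeta_{n+1}\le C\zeta_n$.

Delimit the saddle passages by fixed transversals, as close to the saddles as we wish. Transition times have bounded derivatives in the logarithmic coordinates. We conclude:

**(L)** *For the orbit starting at $\zeta\in J$, every saddle passage in the $n$-th turn has duration $\asymp\zeta_n$, and the rest of the turn takes time $O(1)$. The entry and exit times of these passages are $C\zeta_n$-Lipschitz functions of $\zeta$.*

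**Lemma 6.** *If $U$ is a neighborhood of a vertex of $\Gamma$, then $\liminf_{t\to\infty}\mu(\varphi^{-t}U)>0$.*

*Proof.* Choose the transversals and $\zeta_0$ so that one of the saddle passages lies in $U$. Let $t_n(\zeta)$ be the midpoint in time of this passage in the $n$-th turn. Then $t_n(\zeta_1)=t_{n+1}(\zeta_0)-\tau$, where $\tau$ is the return time of $\zeta_0$.

By the intermediate value theorem, every large $t$ is within $\tau$ of $t_n(\zeta^*)$ for some large $n$ and some $\zeta^*\in J$. By (L), there is $\delta>0$, independent of $t$, such that $\varphi^{t+s}(\zeta)\in U$ whenever $\zeta\in J$, $|\zeta-\zeta^*|\le\delta$ and $0\le s\le\delta$. These points $\varphi^s(\zeta)$ fill a flow box whose area is bounded below. ∎

### Minimal attractors

Let $a\in A_{min}(\varphi)$, and let $U$ be an open neighborhood of $a$. We claim that some finite union $\widehat U$ of sets $\varphi^s(U)$ satisfies
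$$\liminf_{t\to\infty}\mu(\varphi^{-t}\widehat U)>0.\tag{16}$$

If $a$ is a vertex of an $\omega$-limit polycycle, this is Lemma 6. Otherwise, choose a closed neighborhood $U'\subset U$ of $a$ containing no such vertex. Since $a\in A_{min}(\varphi)$, the points $x$ that visit $U'$ with positive upper frequency form a set of positive measure.

For such $x$, the set $\omega(x)$ is not a polycycle, by (L). So it is an equilibrium or a periodic orbit meeting $U$. It is therefore covered by finitely many sets $\varphi^s(U)$ with $s\in\mathbb Q$. There are only countably many such finite unions. Hence one of them contains $\omega(x)$ for a set of $x$ of positive measure, and Fatou's lemma gives (16).

Now let $V$ be an open neighborhood of a point $b\in A_{min}(\psi)$. By (16), the set $\widehat U\times V$ is not minimally inessential for $\varphi\times\psi$. So neither is some $\varphi^s(U)\times V$. The map $\varphi^s\times\mathrm{id}$ commutes with the product flow, and its Jacobian is bounded above and away from zero. Therefore $U\times V$ is not minimally inessential either.

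Thus $(a,b)\in A_{min}(\varphi\times\psi)$. The opposite inclusion is immediate from the definition.

### Physical measures

Let $\varrho$ be a global physical measure of $\varphi\times\varphi$. Both its marginals equal the global physical measure $\varrho_1$ of $\varphi$. The maps $\varphi^s\times\mathrm{id}$ preserve null sets and commute with the product flow, so they preserve $\varrho$.

If $\varrho_1$ is ergodic, average the identity
$$\int u(x)v(y)\,d\varrho=\int u(\varphi^sx)v(y)\,d\varrho$$
over $s$, for continuous $u$ and $v$. The ergodic theorem gives $\varrho=\varrho_1\times\varrho_1$.

Suppose that $\varrho_1$ is not ergodic. Equilibria and periodic orbits are uniquely ergodic, so a typical $\omega$-limit set is a polycycle $\Gamma$, and $\varrho_1$ charges two of its vertices $a\ne b$. By the first part of the theorem, $(a,b)\in\operatorname{supp}\varrho$.

Consider pairs $(\varphi^s\zeta,\varphi^{s'}\zeta')$ with $\zeta,\zeta'\in J$, $|\zeta-\zeta'|<\delta$ and $s,s'\in[0,1]$. They form a set of positive measure. By (L), during the $n$-th turn the two orbits are in the same saddle passage, except for a time at most $C\delta\zeta_n+C$.

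So, for small fixed open neighborhoods $U_a,U_b$, these pairs visit $U_a\times U_b$ with upper frequency at most $C\delta$. Since $\varrho$ is global, $\varrho(U_a\times U_b)\le C\delta$ for every $\delta>0$. This contradicts $(a,b)\in\operatorname{supp}\varrho$. ∎

## References

[AF] P. Ashwin, M. Field, *Product dynamics for homoclinic attractors*, Proc. R. Soc. A 461 (2005).

[ARF] N. Agarwal, A. Rodrigues, M. Field, *Dynamics near the product of planar heteroclinic attractors*, Dyn. Syst. 26 (2011).

[C] T. M. Cherry, *Analytic quasi-periodic curves of discontinuous type on a torus*, Proc. London Math. Soc. 44 (1938).

[EKR] J. Eldering, M. Kvalheim, S. Revzen, *Global linearization and fiber bundle structure of invariant manifolds*, Nonlinearity 31 (2018); arXiv:1711.03646.

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[K] V. Kleptsyn, *An example of non-coincidence of minimal and statistical attractors*, Ergodic Theory Dynam. Systems 26 (2006).

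[Ma] N. Markley, *The Poincaré–Bendixson theorem for the Klein bottle*, Trans. Amer. Math. Soc. 135 (1969).

[Mi] J. Milnor, *Lectures on the h-Cobordism Theorem*, Princeton University Press, 1965.

[MS] S. Minkov, I. Shilin, *Attractors of direct products*, arXiv:2011.04824.

[MV] D. Marín, J. Villadelprat, *Asymptotic expansion of the Dulac map and time for unfoldings of hyperbolic saddles: general setting*, J. Differential Equations 275 (2021). The statements used are restated in §1 of arXiv:2105.09785.

[NZ] I. Nikolaev, E. Zhuzhoma, *Flows on 2-dimensional Manifolds*, Lecture Notes in Math. 1705, Springer, 1999.

[P] L. Palmisano, *On physical measures for Cherry flows*, arXiv:1410.6269.

[SV] R. Saghin, E. Vargas, *Invariant measures for Cherry flows*, arXiv:1110.1117.

[Y] J. Yang, *Cherry flow: physical measures and perturbation theory*, arXiv:1502.06179.
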